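\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{{\mathrm e}}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\dist}{dist}

\title[Galton-Watson trees conditioned on an additive functional]{Local limits of conditioned Galton-Watson trees: the bounded toll case}
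\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a critical Galton-Watson tree, with no moment assumption, and a functional $A$ obtained by summing a bounded non-negative integer toll over its fringe subtrees. We prove that the tree conditioned on $\{n\le A<n+\Delta_n\}$ converges locally to Kesten's tree whenever $\Delta_n\to\infty$, however slowly. If $A$ has the additivity property of Abraham and Delmas, or a weaker form of it, the same holds when conditioning on the exact value of $A$, up to periodicity. The ratio limit hypothesis in their criterion is therefore automatic for such tolls. Examples show that neither the boundedness of the toll nor the conditions on the windows can be relaxed.
\end{abstract}

\keywords{Galton-Watson, random tree, local limit, additive functional, ratio limit theorem}
\subjclass[2020]{60J80, 60B10}

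\maketitle

\section{Introduction}

A non-degenerate critical Galton-Watson (GW) tree $\tau$ is a.s.\ finite. When it is conditioned to reach a large height, it converges locally to a tree $\tau^*$ with a single infinite spine, called Kesten's tree, see {\sc Kesten} \cite{k86}. The same limit arises when $\tau$ is conditioned on its size, see {\sc Kennedy} \cite{k75} and {\sc Janson} \cite{j12}. It is natural to ask which other ways of making $\tau$ large lead to $\tau^*$.

\medskip
{\sc Abraham} and {\sc Delmas} \cite[Theorem 3.1]{ad14} gave a general criterion. They consider an integer-valued functional $A$ which is additive, in the sense that grafting a large tree $\bs$ on a fixed tree changes $A(\bs)$ by a constant. In the aperiodic case, they prove that $\tau$ conditioned on $\{A(\tau)=n\}$ converges to $\tau^*$ if and only if
\begin{equation}\label{eq:ratio-intro}
\lim_{n\to\infty}\frac{\P(A(\tau)=n+1)}{\P(A(\tau)=n)}=1.
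\end{equation}
This ratio limit has since been checked one functional at a time. It holds for the number of vertices with out-degree in a given set \cite{ad14}, and for the numbers of marked vertices and of protected nodes, see {\sc Abraham}, {\sc Bouaziz} and {\sc Delmas} \cite{abd17} and also \cite{abd25}. The proofs in \cite{ad14,abd17} identify $A(\tau)$ with the size of another GW tree and then use a random walk. For conditionings on the sizes of finitely many sub-populations, see \cite{abd23,adg18,bs26,s18}.

{\sc He} \cite{h22} proved that no ratio hypothesis is needed for the tail conditioning $\{A(\tau)>n\}$ when $A$ is monotone. He asked whether every reasonable conditioning leads to $\tau^*$. His result for the exact value of $A$ still assumes ratio estimates.

\medskip
We answer this question for functionals of the form
\[
A(\bt)=\sum_{u\in\bt}f(\cs_u(\bt)),
\]
where $\cs_u(\bt)$ is the subtree above $u$ and the toll $f$ is any bounded function with non-negative integer values, not a.s.\ zero. Theorem \ref{theo:main} states that, for every critical offspring distribution:
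\begin{itemize}
\item[(i)] The tree conditioned on $\{n\le A(\tau)<n+\Delta_n\}$ converges to $\tau^*$ as soon as $\Delta_n\to\infty$. Neither additivity nor a ratio limit is assumed. The case $\Delta_n=+\infty$ is contained in \cite{h22}.
\item[(ii)] If $A$ has the additivity property of \cite{ad14}, or only the weaker property \eqref{eq:add} below, one can take for $\Delta_n$ the period of $A$. In the aperiodic case, \eqref{eq:ratio-intro} always holds.
\end{itemize}
Assertion (ii) covers all tolls of finite range, the independence and matching numbers, and non-local statistics such as the number of vertices carrying two identical subtrees.

These statements are sharp. If the toll is allowed to grow with the degree of the root, at any rate, then both (i) and (ii) can fail. Without additivity, it may happen that no constant window length works. The period in (ii) cannot in general be replaced by a smaller length.

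\medskip
No random walk representation is available in this generality, since modifying one subtree may change the tolls of all its ancestors. Our main tool is the following observation. If two non-negative sequences grow by a factor at most $\Lambda$ over $L$ steps, then their convolution $B$ satisfies
\[
2B(n+L)\le \Lambda B(n)+\Lambda^{-1}B(n+2L).
\]
Thus, unless the growth continues at the same rate, a vertex with two large subtrees halves the ratio. This gain outweighs the effect of a bounded toll. We apply it at points where a ratio is extremal, a classical device for ratio limit theorems, see e.g.\ {\sc Garsia}, {\sc Orey} and {\sc Rodemich} \cite{gor62}. We also use insertion arguments in the spirit of the pattern theorem of {\sc Kesten} \cite{k63}, and a theorem of {\sc Deny} \cite{d60}.

We do not treat sub-critical trees or tolls that change sign. We do not know whether \eqref{eq:add} can be replaced by the a.s.\ continuity of $f$ at $\tau^*$.

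\medskip
Section \ref{sec:back} contains the notation and Section \ref{sec:main} the main result. In Section \ref{sec:reg} we show that the distribution of $A(\tau)$ varies sub-exponentially. Assertions (i) and (ii) are proved in Sections \ref{sec:grow} and \ref{sec:bounded}. Applications and counterexamples are given in Section \ref{sec:ex}.

\section{Technical background on GW trees}\label{sec:back}

\subsection{First notations}

We write $\N=\{0,1,\ldots\}$ and $\N^*=\N\setminus\{0\}$. Intervals of indices consist of integers, and $C$ denotes a positive constant that may change from line to line. A \emph{sequence} is a non-negative function $u$ on $\Z$. We write $u(I)=\sum_{j\in I}u(j)$, and $*$ for convolution. For $\kappa\in(0,1]$ we set
\[
e_\kappa(j)=\ee^{-\kappa j}\ind_{\{j\ge0\}}\quad\text{and}\quad \bar u=e_\kappa*u .
\]
Notice that $u(n)\le\bar u(n)\le \ee^{\kappa}\bar u(n+1)$.

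For $r\in\N$, we say that $u$ is an \emph{$r$-delay} of $u'$ if, for every finite interval $I$,
\[
u(I)\le u'(I-[0,r])\quad\text{and}\quad u'(I)\le u(I+[0,r]).
\]
This holds if $u$ and $u'$ are the laws of variables $Y$ and $Y'$ with $0\le Y-Y'\le r$. The relation is preserved by sums, pointwise limits and convolution with a given sequence. Since $\bar u(n)=(1-\ee^{-\kappa})\sum_{i\ge0}\ee^{-\kappa i}u([n-i,n])$, it implies
\begin{equation}\label{eq:delay}
\bar u(n)\le \ee^{\kappa r}\,\bar u'(n)\quad\text{and}\quad \bar u'(n-r)\le \ee^{\kappa r}\,\bar u(n).
\end{equation}

We shall use the following case of Deny's theorem \cite{d60}, see also \cite{d81}. \emph{If $W$ is a probability distribution on $\N$ and the sequence $u$ satisfies $u=W*u$, then $u(\cdot-z)=u$ for every $z$ with $W(z)>0$.} Indeed, on each coset of the group generated by the support of $W$, the non-negative solutions are mixtures of exponential solutions. These are constant because $W$ is carried by $\N$.

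\subsection{Discrete trees and contexts}

We use the formalism of \cite[Section 2]{ad14} for ordered rooted trees and their local topology. The set of finite trees is $\T_0$ and the root is $\emptyset$. A vertex $u$ of $\bt$ has height $|u|$ and $k_u(\bt)$ children, and the subtree above it is $\cs_u(\bt)$.

A \emph{context} is a pair $\bc=(\bt,x)$, where $\bt\in\T_0$ and $x$ is a leaf of $\bt$. Its length is $|\bc|=|x|$. We write $\bc[\bs]$ for the tree obtained by grafting $\bs$ on $x$, and $\T(\bc)$ for the set of all the trees $\bc[\bs]$. Contexts are concatenated by the rule $(\bc\bc')[\bs]=\bc[\bc'[\bs]]$. A \emph{letter} is a context of length one. Every context is, in a unique way, a word made of $|\bc|$ letters. If $\bl\ne\bl'$ are letters, then $\T(\bl)\cap\T(\bl')$ contains at most one tree.

\subsection{GW trees and Kesten's tree}

Throughout the paper, $\tau$ is a GW tree whose offspring distribution $p$ satisfies
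\begin{equation}\label{eq:p}
\sum_{k\in\N}kp(k)=1\quad\text{and}\quad p(1)<1 .
\end{equation}
Then $p(0)>0$, and we fix $k_0\ge2$ with $p(k_0)>0$. The weight of $\bc=(\bt,x)$ is $\pi(\bc)=\P(\tau=\bt)/p(0)$. We only consider finite trees of positive probability and contexts of positive weight. We have
\[
\P(\tau=\bc[\bs])=\pi(\bc)\P(\tau=\bs),\qquad \pi(\bc\bc')=\pi(\bc)\pi(\bc'),
\]
and by \eqref{eq:p} the weights of the letters sum to one.

Kesten's tree $\tau^*$ is the tree with one infinite spine obtained by concatenating independent letters with law $\pi$. By \cite[Lemma 2.1]{ad14}, finite random trees $T_n$ converge in distribution to $\tau^*$ if and only if, for every context $\bc$ and every $\bt\in\T_0$,
\begin{equation}\label{eq:cv}
\lim_{n\to\infty}\P(T_n\in\T(\bc))=\pi(\bc)\quad\text{and}\quad\lim_{n\to\infty}\P(T_n=\bt)=0 .
\end{equation}
The second condition is obvious for all the conditionings below.

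\section{Main result}\label{sec:main}

Let $b\in\N^*$. We consider a toll $f:\T_0\to\{0,\ldots,b\}$ such that $\P(f(\tau)>0)>0$, and the functional
\begin{equation}\label{eq:A}
A(\bt)=\sum_{u\in\bt}f(\cs_u(\bt)).
\end{equation}

Let $\bc_0$ be a context. We say that $A$ is \emph{$\bc_0$-additive} if for every context $\bc$ there is an integer $D(\bc)$ such that
\begin{equation}\label{eq:add}
A(\bc\bc_0[\bs])=A(\bc_0[\bs])+D(\bc)\quad\text{whenever $A(\bs)$ is large enough.}
\end{equation}
The threshold may depend on $\bc$. The \emph{period} $d$ of $A$ is then the greatest common divisor of the integers $D(\bc_0\bc)$, where $\bc$ runs over all contexts.

\begin{theo}\label{theo:main}
Assume that $p$ satisfies \eqref{eq:p}, and let $A$ be given by \eqref{eq:A}.
\begin{itemize}
\item[(i)] For all $\Delta_n\in\N^*\cup\{+\infty\}$ such that $\Delta_n\to+\infty$, we have
\[
\dist\bigl(\tau\bigm|A(\tau)\in[n,n+\Delta_n)\bigr)\underset{n\to\infty}{\longrightarrow}\dist(\tau^*).
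\]
\item[(ii)] If $A$ is $\bc_0$-additive for some $\bc_0$, with period $d$, then
\[
\dist\bigl(\tau\bigm|A(\tau)\in[n,n+d)\bigr)\underset{n\to\infty}{\longrightarrow}\dist(\tau^*)
\]
and
\[
\lim_{n\to\infty}\frac{\P(A(\tau)\in[n+1,n+1+d))}{\P(A(\tau)\in[n,n+d))}=1 .
\]
\end{itemize}
In both cases, the conditioning event has positive probability for $n$ large enough.
\end{theo}

\begin{rem}\label{rem:AD}
When $\bc_0$ is the empty word, \eqref{eq:add} is the additivity property of \cite[Theorem 3.1]{ad14}, and $d$ is the span which appears there. In that case $D(\bc\bc')=D(\bc)+D(\bc')$. Hence \eqref{eq:add} also holds for every other $\bc_0$, with the same $D$ and the same period.
\end{rem}

\section{Regularity of the distribution of $A(\tau)$}\label{sec:reg}

\subsection{Elementary estimates}

Set $X=A(\tau)$ and $S=X-f(\tau)$. Then $S$ is the sum of $k_\emptyset(\tau)$ independent copies of $X$. Thus $\E[X]=\E[X]+\E[f(\tau)]$, which forces $\E[X]=+\infty$. We define
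\[
a(n)=\P(X=n),\qquad \alpha(n)=na(n),\qquad w_j=\sum_{k\ge j}\frac{k!}{(k-j)!}\,p(k)\,a^{*(k-j)}
\]
for $j\in\{0,1,2\}$, and we write $w=w_1$. The law of $S$ is $w_0$, so $a$ is a $b$-delay of $w_0$. The classical identity $na^{*k}(n)=k\,\alpha*a^{*(k-1)}(n)$ gives
\begin{equation}\label{eq:bias}
nw_0(n)=\alpha*w(n)\quad\text{and}\quad nw(n)=\alpha*w_2(n).
\end{equation}

For $\bc=(\bt,x)$, let $s(\bc)$ be the sum of the values of $A$ on the subtrees hanging from the path between the root and $x$. Then $s(\bc\bc')=s(\bc)+s(\bc')$ and
\begin{equation}\label{eq:s}
0\le A(\bc[\bs])-A(\bs)-s(\bc)\le b|\bc| .
\end{equation}
As $s$ is unbounded, this shows that $d\ge1$ in Theorem \ref{theo:main}. If $\bl$ is a letter with law $\pi$, then $s(\bl)$ has law $w$. We set
\[
\gamma(\lambda)=1-\sum_{z}w(z)\ee^{-\lambda z}.
\]

\begin{lem}\label{lem:gamma}
We have $\gamma(\lambda)\ge C^{-1}\sqrt\lambda$ for $\lambda\in(0,1]$.
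\end{lem}

\begin{proof}
Let $\varphi$ be the generating function of $p$ and $y=1-\E[\ee^{-\lambda X}]$. We have $\gamma(\lambda)=1-\varphi'(1-y)\ge k_0p(k_0)y$. By convexity,
\[
y\gamma(\lambda)\ge\varphi(1-y)-(1-y)=\E\bigl[\ee^{-\lambda S}(1-\ee^{-\lambda f(\tau)})\bigr]\ge\frac\lambda2\,\E\bigl[\ee^{-S}\ind_{\{f(\tau)\ge1\}}\bigr].
\]
Multiplying the two inequalities gives the result.
\end{proof}

\begin{lem}\label{lem:elem}
Let $\kappa\in(0,1]$.
\begin{itemize}
\item[(a)] For $u\in\{a,\alpha,w\}$ we have $\log\bar u(n)=o(n)$. For every $\eta>0$ there is $C$ such that $\bar u(n)\le C\ee^{\eta\ell}\,\bar u(n+\ell)$ for all $n\in\Z$ and $\ell\in\N$.
\item[(b)] As $n\to\infty$, we have $\bar\alpha(n)\sim n\bar a(n)$, $\bar\alpha*w(n)\sim n\bar w_0(n)$ and $\bar\alpha*w_2(n)\sim n\bar w(n)$. In each case the left side is at most the right side.
\item[(c)] We have $\bar w(n)=o(\bar\alpha(n+2b))$ and $\bar w_2(n)=o(n\bar w(n+b))$.
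\end{itemize}
\end{lem}

\begin{proof}
Consider the event that the root has $k_0$ children, all but the first two being leaves. With $r=(k_0-1)b$, it gives $\bar a(n+\ell+r)\ge C^{-1}\bar a(n)\bar a(\ell)$. By Fekete's lemma, $n^{-1}\log\bar a(n)$ converges, and the limit is $0$ since $\E[X]=+\infty$. The same inequality then gives (a) for $a$.

Next, $\bar w=p(1)e_\kappa+\bar a*w'$ for a non-zero sequence $w'$, so $\log\bar w(n)=o(n)$. The term $\bar a*w'$ inherits the inequality in (a). If $p(1)>0$ and $\eta\le\kappa$, we also have $e_\kappa(n)\le \ee^{-\eta n}\le C\ee^{\eta\ell}\bar w(n+\ell)$ for $n\ge0$. This gives (a) for $w$.

Let $u\in\{a,w_0,w\}$, so that $\log\bar u(n)=o(n)$, and let $\eps\in(0,1)$. We have
\[
(1-\eps)n\bigl(\bar u(n)-\ee^{-\kappa\eps n}\bigr)\le\sum_y e_\kappa(n-y)\,yu(y)\le n\bar u(n).
\]
With \eqref{eq:bias}, this proves (b), and then (a) for $\alpha$.

Finally, let $j\in\{0,1\}$ and $\eps>0$. As $\E[X]=+\infty$, there is $\eta>0$ with $\E[\ee^{-\eta X}]\le\ee^{-2\eta/\eps}$. By Markov's inequality, the terms $k>\eps n$ contribute $O(n^2\ee^{-\eta n})$ to $\bar w_{j+1}(n)$. For the other terms we use $p(0)a^{*m}(y)\le a^{*(m+1)}(y+f(\{\emptyset\}))$. They contribute at most $\eps n\,\ee^{\kappa b}\bar w_j(n+b)/p(0)$. Hence $\bar w_{j+1}(n)=o(n\bar w_j(n+b))$, and (c) follows from \eqref{eq:delay} and (b).
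\end{proof}

The indices $j>K$ contribute $\ee^{-\kappa(K+1)}\bar u(n-K-1)$ to $\bar u(n)=\sum_je_\kappa(j)u(n-j)$. By (a), for every $\delta>0$ and all $K$ large enough,
\begin{equation}\label{eq:loc}
(e_\kappa\ind_{[0,K]})*u\ge(1-\delta)\,\bar u\quad\text{on $\Z$, for }u\in\{a,\alpha,w\}.
\end{equation}
In particular, changing $\kappa$ changes these sequences $\bar u$ by a bounded factor only.

\subsection{A convolution inequality}

For $m\in\Z$, we set
\[
B_m=(\alpha\ind_{[m,+\infty)})*(w\ind_{[m,+\infty)}).
\]

\begin{lem}\label{lem:conv}
Let $\zeta_0,\zeta_1$ be sequences carried by $[-K,K]$, let $J$ be a subset of the support of $\zeta_0$, and let $m,v\in\Z$. Assume that $\zeta_1*\alpha\le\zeta_0*\alpha$ and $\zeta_1*w\le\zeta_0*w$ on $[m-K,v-m]$. Then
\begin{multline*}
2\,\zeta_1*B_{m+2K}(v)+\sum_{j\in J}\zeta_0(j)B_m(v-j)\\
\le 2\,\zeta_0*B_m(v)+\sum_{j\in J}\frac{\zeta_1*\zeta_1*B_{m-2K}(v+j)}{\zeta_0(j)}\cdot
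\end{multline*}
\end{lem}

\begin{proof}
For $y,z\ge m$, set $\nu(y,z)=\alpha(y)w(z)\zeta_0(v-y-z)$. When $\nu(y,z)>0$, the points $v-z$ and $v-y$ lie in $[m-K,v-m]$. So the ratios
\[
r=\frac{\zeta_1*\alpha(v-z)}{\zeta_0*\alpha(v-z)}\quad\text{and}\quad r'=\frac{\zeta_1*w(v-y)}{\zeta_0*w(v-y)}
\]
are well defined and belong to $[0,1]$. If $v-z\ge m+K$, only values $\alpha(y)$ with $y\ge m$ appear in $\zeta_0*\alpha(v-z)$. Therefore
\[
\zeta_1*B_{m+2K}(v)\le\sum_{z=m}^{v-m-K}w(z)\,\zeta_1*\alpha(v-z)\le\sum_{y,z\ge m}\nu(y,z)\,r .
\]
The same bound holds with $r'$, and we add the two. We use $r+r'\le1+rr'$ when $j=v-y-z$ belongs to $J$, and $r+r'\le2$ otherwise. Since $\zeta_0(j)\alpha(y)\le\zeta_0*\alpha(v-z)$ and $\zeta_0(j)w(z)\le\zeta_0*w(v-y)$, we have
\[
\nu(y,z)\,rr'\le\zeta_0(j)^{-1}\;\zeta_1*\alpha(y+j)\;\zeta_1*w(z+j).
\]
Summing over $y,z\ge m$ with $y+z=v-j$ ends the proof.
\end{proof}

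\subsection{Sub-exponential variation}

Lemma \ref{lem:elem} (a) says that $\bar a$ cannot decrease quickly. We now show that it cannot increase quickly either. Fix $n_0\ge1$ such that $\alpha([0,n_0])>0$ and $w([0,n_0])>0$.

\begin{prop}\label{prop:subexp}
Let $\kappa\in(0,1]$ and $\eta>0$. There is $C$ such that, for $u\in\{a,\alpha,w\}$ and all $n,n'\ge n_0$,
\[
\bar u(n')\le C\ee^{\eta|n-n'|}\,\bar u(n).
\]
\end{prop}

\begin{proof}
Write $F=\bar\alpha$ and $H=\bar w$. By Lemma \ref{lem:elem} and \eqref{eq:loc}, it is enough to prove that, for every small $\kappa$, the quantity $\ee^{-\kappa(x-v)}\Phi(x)/\Phi(v)$ is bounded over $\Phi\in\{F,H\}$ and $n_0\le v\le x$. By Lemma \ref{lem:gamma}, we may assume that
\begin{equation}\label{eq:kappa}
\gamma(\kappa/4)>1+\ee^{\kappa(2b+1)}-2\ee^{-\kappa b}.
\end{equation}

\emph{Step 1: an extremal pair.} Set $c_F=1$, $c_H=\ee^{-\kappa}$ and, for $\eps\in(0,1]$,
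\[
M_\eps=\max\Bigl\{c_\Phi\frac{\Phi(x)}{\Phi(v)}\,\ee^{-\kappa(x-v)-\eps x};\ \Phi\in\{F,H\},\ n_0\le v\le x\Bigr\}.
\]
The maximum exists since $\log\Phi(n)=o(n)$. Assume for contradiction that $M_\eps\to\infty$ as $\eps\to0$. Let $(\Phi,v,x)$ be a maximizer, and put $L=x-v$ and $\Lambda=\Phi(x)/\Phi(v)$. We let $\eps\to0$ along a sequence for which $\Phi$ is fixed. Then $x\to\infty$, and
\begin{equation}\label{eq:Lambda}
\Lambda\ge M_\eps\,\ee^{(\kappa+\eps)L},
\end{equation}
so $L=o(x)$. By maximality, for $\Psi\in\{F,H\}$ and $\ell\in\N$,
\begin{align}
c_\Psi\Psi(n+\ell)&\le c_\Phi\Lambda\,\ee^{\kappa(\ell-L)}\Psi(n)\qquad\text{if }n_0\le n\le x-\ell,\label{eq:P1}\\
\Phi(x+\ell)&\le\ee^{(\kappa+\eps)\ell}\Phi(x).\label{eq:P2}
\end{align}
Moreover, for every fixed $C_0$ and all $\eps$ small enough,
\begin{equation}\label{eq:P3}
\Phi(x-\ell)\le\ee^{-\kappa\ell/4}\,\Phi(x)\qquad\text{for }0\le\ell\le3L+C_0 .
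\end{equation}
For $\ell\le L$ this follows from maximality. For $\ell>L$, Lemma \ref{lem:elem} (a) gives $\Phi(x-\ell)\le C\ee^{\kappa(\ell-L)/8}\Phi(x)/\Lambda$, and we conclude with \eqref{eq:Lambda}.

\emph{Step 2: the case $\Phi=H$.} We have $xH(x)\sim\sum_zw_2(z)F(x-z)$. By \eqref{eq:P1}, the terms $z\le v-n_0$ contribute at most
\[
\ee^{-\kappa}\Lambda\,F*w_2(v)\le\ee^{-\kappa}\Lambda\,vH(v)\le\ee^{-\kappa}xH(x).
\]
Since $F(\ell)\le\ell$ on $\N$, the other terms contribute at most $\sum_{\ell=0}^{L+n_0}\ell\,w_2(x-\ell)$. This is $o(xH(x))$ by Lemma \ref{lem:elem} (c), \eqref{eq:P2} and \eqref{eq:P3}. We get $1\le\ee^{-\kappa}$, a contradiction.

\emph{Step 3: the case $\Phi=F$.} Set $T=F*w$, $v'=v-b$ and $L'=L+b$. By \eqref{eq:delay} and Lemma \ref{lem:elem} (b), as $n\to\infty$,
\begin{equation}\label{eq:TF}
(\ee^{-\kappa b}-o(1))F(n)\le T(n)\le(\ee^{\kappa b}+o(1))F(n+b).
\end{equation}
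Fix $\delta\in(0,1)$, an integer $K_0$ for which \eqref{eq:loc} holds, and $m_0\ge n_0$ with $\ee^{-\kappa m_0/4}\le\delta$. Set $K=K_0+L'$, $m=K+m_0$ and
\[
\Lambda'=\frac{\ee^{\kappa(b+1)}\Lambda}{1-\delta},\qquad\zeta_0=e_\kappa\ind_{[0,K_0]},\qquad\zeta_1=\frac{\zeta_0(\cdot+L')}{\Lambda'}\cdot
\]
We have $(1-\delta)T(x)\le\zeta_0*\alpha*w(x)\le\Sigma_1+\Sigma_2+\Sigma_3$, where
\begin{gather*}
\Sigma_1=\sum_{z<m}w(z)F(x-z),\qquad \Sigma_2=\zeta_0*B_{m+2K}(x),\\
\Sigma_3=\sum_{m\le z<m+2K}w(z)F(x-z)+\sum_{y<m+2K}\alpha(y)H(x-y).
\end{gather*}
As $m+2K-3L$ is constant, \eqref{eq:P2}, \eqref{eq:P3} and Lemma \ref{lem:elem} (c) give $\Sigma_3\le(\delta+o(1))F(x)$. Both \eqref{eq:P1} and \eqref{eq:P3} give a bound on $\Sigma_1$, and we take their average:
\[
\Sigma_1\le\frac{\Lambda'}2\sum_{z<m}w(z)F(v'-z)+\frac{1-\gamma(\kappa/4)}2\,F(x).
\]
By \eqref{eq:loc} and \eqref{eq:P1}, Lemma \ref{lem:conv} applies at the point $v'$ with $J=[0,K_0]$. Since $\zeta_0*\zeta_0\le(K_0+1)e_\kappa$, it gives
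\[
\Sigma_2\le\frac{\Lambda'}2\,\zeta_0*B_m(v')+\frac C{\Lambda'}\max_{0\le j\le K_0}T(x+L'+j).
\]
The last term is $O(F(x)/M_\eps)$ by \eqref{eq:TF}, \eqref{eq:P2} and \eqref{eq:Lambda}. Finally, we have $\sum_{z<m}w(z)F(v'-z)+\zeta_0*B_m(v')\le T(v')$. Collecting these bounds,
\[
(1-\delta)T(x)\le\frac{\Lambda'}2\,T(v')+\Bigl(\frac{1-\gamma(\kappa/4)}2+\delta+o(1)\Bigr)F(x).
\]
Use \eqref{eq:TF}, divide by $F(x)=\Lambda F(v)$, and let $\eps\to0$ and then $\delta\to0$. We obtain $2\ee^{-\kappa b}\le\ee^{\kappa(2b+1)}+1-\gamma(\kappa/4)$, which contradicts \eqref{eq:kappa}.
\end{proof}

\subsection{Limit profiles}

Set $N=e_1*a$. By Proposition \ref{prop:subexp}, every sequence of integers tending to $+\infty$ has a subsequence along which the finite limits
\[
g(j)=\lim_n\frac{a(n+j)}{N(n)}\quad\text{and}\quad\sigma(j)=\lim_n\frac{w_0(n+j)}{N(n)}
\]
exist for all $j\in\Z$. We call $g$ a \emph{profile}, and we always consider it together with such a subsequence. It is a $b$-delay of $\sigma$. Set $\hat g=e_1*g$. By dominated convergence, $\hat g(j)=\lim_nN(n+j)/N(n)$. Thus $\hat g(0)=1$ and, for every $\eta>0$,
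\begin{equation}\label{eq:prof}
g(j)\le\hat g(j)\le C_\eta\,\ee^{\eta|j-i|}\,\hat g(i)\quad\text{for all }i,j\in\Z,
\end{equation}
where $C_\eta$ does not depend on the profile.

We call $\beta=\sigma-w*g$ the \emph{source} of $g$. It measures the trees whose root does not carry exactly one large subtree. In $(n+j)w_0(n+j)=\sum_y\alpha(y)w(n+j-y)$, the terms $y<m$ are $o(nN(n))$, by Lemma \ref{lem:elem} (c) and Proposition \ref{prop:subexp}. Hence
\begin{equation}\label{eq:source}
\lim_n\frac{B_m(n+j)}{nN(n)}=\sigma(j)-\sum_{z<m}w(z)g(j-z)\underset{m\to\infty}{\longrightarrow}\beta(j).
\end{equation}
In particular $0\le\beta\le\sigma$. The next lemma says that a linear inequality satisfied by all profiles is satisfied by all sources, with a gain.

\begin{lem}\label{lem:transfer}
Let $\zeta_0,\zeta_1$ be sequences such that $\zeta_1*g\le\zeta_0*g$ for every profile $g$, infinite values being allowed. For every source $\beta$, every finite subset $J$ of the support of $\zeta_0$ and every $v\in\Z$,
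\[
2\,\zeta_1*\beta(v)+\sum_{j\in J}\zeta_0(j)\beta(v-j)\le2\,\zeta_0*\beta(v)+\sum_{j\in J}\frac{\zeta_1*\zeta_1*\beta(v+j)}{\zeta_0(j)}\cdot
\]
In particular, $\zeta_1*\beta\le\zeta_0*\beta$.
\end{lem}

\begin{proof}
By monotone convergence, we may assume that $\zeta_1$ has finite support. Let $\eps>0$ and $\zeta^{K,\eps}=(\zeta_0+\eps e_1)\ind_{[-K,K]}$. There is $K$ such that
\begin{equation}\label{eq:prelim}
\zeta_1*\alpha(n)\le\zeta^{K,\eps}*\alpha(n)\quad\text{for all }n\ge K.
\end{equation}
Otherwise, from integers $n_K\ge K$ violating this inequality, we could extract a profile with $\zeta_0*g(0)+\eps\le\zeta_1*g(0)<+\infty$.

We enlarge $K$ so that $[-K,K]$ contains $J$ and the support of $\zeta_1$, and so that \eqref{eq:loc} holds with $\kappa=1$ and $\delta=1/2$. Convolving \eqref{eq:prelim} with $w_2$ and using \eqref{eq:bias}, we get
\[
\sum_j\bigl(\zeta_1(j)-\zeta^{K,\eps}(j)\bigr)(n-j)w(n-j)\le Cw_2([n-K,n+K]).
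\]
Lemma \ref{lem:elem} (c) and Proposition \ref{prop:subexp} then give $\zeta_1*w(n)\le\zeta^{K,\eps}*w(n)+o(e_1*w(n))$. Hence $\zeta_1*w(n)\le\zeta^{K,2\eps}*w(n)$ for $n$ large.

For $m$ large, we can therefore apply Lemma \ref{lem:conv} to $\zeta^{K,2\eps}$ and $\zeta_1$ at the point $n+v$. We divide by $nN(n)$ and use \eqref{eq:source}. As $e_1*\beta$ is finite, letting $\eps\to0$ ends the proof.
\end{proof}

\section{Conditioning on a growing window}\label{sec:grow}

Assertion (i) of Theorem \ref{theo:main} will follow from the next result.

\begin{prop}\label{prop:mass}
Every profile satisfies $\sum_{j\le0}g(j)=\sum_{j\ge0}g(j)=+\infty$.
\end{prop}

For a profile $g$, set $G(j)=\sum_{i\le j}g(i)\ge\hat g(j)>0$. In the two lemmas below, we assume that $G$ is finite for at least one profile. For $\lambda>0$, we set
\[
R(\lambda)=\sup\ \ee^{-\lambda L}\,\frac{G(j+L)}{G(j)},
\]
where the supremum is over $j\in\Z$, $L\in\N$ and the profiles with $G$ finite. By \eqref{eq:prof}, $R(\lambda)$ is finite. We shall obtain two incompatible estimates on $R$.

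\begin{lem}\label{lem:lower}
We have $\limsup_{\lambda\to0}\lambda^{1/12}\log R(\lambda)>0$.
\end{lem}

\begin{proof}
Fix a profile with $G$ finite, and let $n\to\infty$ along its subsequence. Write $\nu_n=nN(n)$ and $\mu_t=\alpha*w^{*t}$. For a finite interval $I$, we have $\mu_1(I)=\E[S\ind_{\{S\in I\}}]$. Therefore $\mu_1(I)\le\alpha(I+[0,b])$ and $\alpha(I)\le\mu_1(I-[0,b])+b\,a(I)$. By iteration,
\begin{align}
\mu_t(I)&\le\alpha(I+[0,bt]),\label{eq:mu-up}\\
\alpha(I)&\le\mu_t(I-[0,bt])+b\sum_{i<t}a*w^{*i}(I-[0,bi]).\label{eq:mu-low}
\end{align}

We claim that the last sum is $o(\nu_n)$ when $t$ and $I-n$ are fixed. By Lemma \ref{lem:elem} (c), Proposition \ref{prop:subexp} and \eqref{eq:loc}, there is $K$ such that $a(y)$ and $w(y)$ are $o(\alpha([y-K,y]))$ as $y\to\infty$. Also $\mu_i(n+j)=O(\nu_n)$ by \eqref{eq:mu-up}. So if $w^{*i}(n+j)=o(\nu_n)$ for every $j$, the same holds for $a*w^{*i}$ and $w^{*(i+1)}$. The claim follows by induction on $i$.

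By Lemma \ref{lem:gamma}, there are infinitely many powers of two $\ell$ such that $q:=w([\ell,2\ell))\ge\ell^{-2/3}$, since otherwise $\gamma(\lambda)=O(\lambda^{2/3})$. For such an $\ell$, set $t=\lceil\ell^{3/4}\rceil$ and $m=\lfloor tq/4\rfloor$. We take $\ell$ so large that $m\ge1$, $bt\le\ell/2$ and $G(-\ell/2)\le G(0)/20$. Write $w''=w\ind_{[\ell,2\ell)}$, $w'=w-w''$ and
\[
\mu_t=\sum_{i=0}^t\mu_{t,i}\quad\text{with}\quad\mu_{t,i}=\binom ti\,\alpha*(w')^{*(t-i)}*(w'')^{*i}.
\]
Choose $L$ with $g([-L,0])\ge G(0)/2$, and let $I=[n-L-bt,n]$. By \eqref{eq:mu-low}, we have $\mu_t(I)\ge(G(0)/2-o(1))\nu_n$. By \eqref{eq:mu-up},
\[
\sum_ii\,\mu_{t,i}(I)=t\,w''*\mu_{t-1}(I)\le tq\,\bigl(G(-\ell/2)+o(1)\bigr)\nu_n .
\]
Markov's inequality gives $\sum_{i\le m}\mu_{t,i}(I)\ge G(0)\nu_n/4$ for $n$ large.

We now insert $m$ more factors $w''$. For $i\le m$, we have $\binom{t+m}{i+m}q^m\ge2^m\binom ti$, and thus $\mu_{t+m,i+m}(I+[0,2m\ell])\ge2^m\mu_{t,i}(I)$. Sum over $i\le m$, apply \eqref{eq:mu-up} and let $n\to\infty$. This gives $G(3m\ell)\ge2^{m-2}G(0)$, so
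\[
\log R\Bigl(\frac1{6\ell}\Bigr)\ge m\Bigl(\log2-\frac12\Bigr)-2 .
\]
As $m\ge\ell^{1/12}/4-1$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:upper}
We have $\log R(\lambda)=O(\lambda^{-1/24})$ as $\lambda\to0$.
\end{lem}

\begin{proof}
Let $M=4\cdot3^{24}$ and $\kappa=M\lambda$, with $\lambda$ small. Constants may depend on $M$ but not on $\lambda$. Set $\chi(j)=\min(1,\ee^{\kappa j})$ and $\omega(L)=(1+\lambda L)\ee^{\lambda L}$. For $L,i\in\N$, we have $\ee^{\lambda i}\le\omega(L+i)/\omega(L)\le\ee^{2\lambda i}$. For a profile with $G$ finite, the non-decreasing function
\[
V(j)=\chi*g(j)=(1-\ee^{-\kappa})\sum_{i\ge0}\ee^{-\kappa i}G(j+i)
\]
satisfies $G\le V\le2R(\kappa/2)G$. Let $\rho$ be the supremum of $V(j+L)/(\omega(L)V(j))$ over these profiles, $j\in\Z$ and $L\in\N$. Then $\rho$ is finite and $R(2\lambda)\le2\rho R(\kappa/2)$. We shall prove that
\begin{equation}\label{eq:rho}
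\rho\le C\lambda^{-2}R(\kappa/2)^2 .
\end{equation}
This gives $\log R(\lambda)\le3\log R(3^{24}\lambda)+2\log(1/\lambda)+C$ for all small $\lambda$, and the lemma follows by iteration.

To prove \eqref{eq:rho}, we may assume that $\rho\ge20$. Choose $g$, $j_0$ and $L_0$ such that $V(j_0+L_0)\ge(1-\lambda)\rho\,\omega(L_0)V(j_0)$. As $V(j_0+L_0)\le\ee^{\kappa L_0}V(j_0)$, we have $\kappa L_0\ge2$. Let $\beta$ be the source of $g$ and $Q=\chi*\beta$. We multiply $g$ and $\beta$ by a constant so that $V(j_0)=1$. Set
\[
v=j_0-b,\qquad L=L_0+b,\qquad x=v+L,\qquad\Lambda=\rho\,\omega(L).
\]
By Lemma \ref{lem:transfer}, whose hypothesis is trivial for profiles with $G$ infinite,
\begin{equation}\label{eq:Q}
Q(j+i)\le\rho\,\omega(i)\,Q(j)\quad\text{for all }j\in\Z,\ i\in\N .
\end{equation}

\emph{Step 1: the source is almost extremal.} Since $g$ is a $b$-delay of $w*g+\beta$,
\[
(1-C\lambda)\Lambda\le V(x)\le w*V(x)+Q(x)\quad\text{and}\quad w*V(v)+Q(v)\le1 .
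\]
From $w*V(x)\le\Lambda\,w*V(v)$ we get $Q(x)\ge\Lambda(Q(v)-C\lambda)$. We also have $V(x-z)\le\ee^{-\lambda z}\Lambda$ for $0\le z\le L_0$, and $V(x-z)\le1\le\Lambda/2$ for $z>L_0$. Thus $w*V(x)\le(1-\gamma(\lambda)/2)\Lambda$, and $Q(v)\ge Q(x)/\Lambda\ge\gamma(\lambda)/2-C\lambda$. By Lemma \ref{lem:gamma}, $Q(v)>0$ and
\begin{equation}\label{eq:Qext}
Q(x)\ge(1-C\sqrt\lambda)\,\Lambda\,Q(v).
\end{equation}

\emph{Step 2: a fixed fraction of $Q(v)$ comes from points near $v$.} Let $i_0=\lceil1/\kappa\rceil$, so that $i_0\le2/\kappa\le L$. By \eqref{eq:Q}, $Q(x)\le\ee^{-1/M}\Lambda\,Q(v+i_0)$. With \eqref{eq:Qext}, this gives $Q(v+i_0)-Q(v)\ge Q(v)/(2M)$. Since $\chi(j+i_0)-\chi(j)\le\ee^2\chi(j)\ind_{\{j<0\}}$, we obtain
\[
\sum_{i\ge1}\ee^{-\kappa i}\beta(v+i)\ge\frac{Q(v)}{15M}\cdot
\]
By Lemma \ref{lem:transfer} again, $\beta((-\infty,v+i])\le R(\kappa/2)\ee^{\kappa i/2}Q(v)$ for $i\in\N$. Summation by parts shows that the terms $i>K$ contribute at most $2R(\kappa/2)\ee^{-\kappa K/2}Q(v)$ to the sum above. Let $K$ be the least integer with $\ee^{\kappa K/2}\ge60MR(\kappa/2)$, and let $J=[-K,-1]$. Then
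\begin{equation}\label{eq:J}
\sum_{j\in J}\chi(j)\beta(v-j)\ge\frac{Q(v)}{30M}\quad\text{and}\quad\sum_{j\in J}\frac1{\chi(j)}\le\frac C\lambda\,R(\kappa/2)^2 .
\end{equation}

\emph{Step 3: the gain.} The sequences $\zeta_0=\chi$ and $\zeta_1=(\chi(\cdot+L)-\chi)/(\Lambda-1)$ satisfy the hypothesis of Lemma \ref{lem:transfer}. By \eqref{eq:Qext}, $\zeta_1*\beta(v)\ge(1-C\sqrt\lambda)Q(v)$. As $\zeta_1$ vanishes on $\N$, \eqref{eq:Q} gives, for $j\in J$,
\begin{align*}
\zeta_1*\zeta_1*\beta(v+j)&\le\frac4{\Lambda^2}\sum_{i\ge1}\chi(L-i)\,Q(v+L+i)\\
&\le\frac{4\rho\,\omega(2L)}{\Lambda^2}\Bigl(L+\frac1\lambda\Bigr)Q(v)\le\frac{8\,Q(v)}{\lambda\rho}\cdot
\end{align*}
Lemma \ref{lem:transfer} and \eqref{eq:J} now yield
\[
\frac1{30M}-C\sqrt\lambda\le\frac{C\,R(\kappa/2)^2}{\lambda^2\rho},
\]
which proves \eqref{eq:rho} for $\lambda$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mass}]
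Lemmas \ref{lem:lower} and \ref{lem:upper} contradict each other, so $\sum_{j\le0}g(j)=+\infty$ for every profile. Moreover,
\[
g(\N)\ge\sigma(\N)\ge w*g(\N)=g(\N)+\sum_{z\ge1}w(z)\,g([-z,-1]).
\]
The last sum is positive, because $w$ has unbounded support. Hence $g(\N)=+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} (i)]
Let $I_n=[n,n+\Delta_n)$, and agree that $N(+\infty)=0$. Extract profiles at the points $n$ and $n+\Delta_n$ from an arbitrary subsequence. Proposition \ref{prop:mass} and Fatou's lemma show that
\[
N(n)+N(n+\Delta_n)=o(a(I_n)).
\]
In particular $a(I_n)>0$ for $n$ large. Let $\bc$ be a context and $K=s(\bc)+b|\bc|$. By \eqref{eq:s},
\[
\bigl|\P(A(\bc[\tau])\in I_n)-a(I_n)\bigr|\le\ee^K\bigl(N(n)+N(n+\Delta_n)\bigr).
\]
Since $\P(\tau\in\T(\bc),X\in I_n)=\pi(\bc)\P(A(\bc[\tau])\in I_n)$, this proves \eqref{eq:cv}.
\end{proof}

\section{Conditioning on a bounded window}\label{sec:bounded}

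We now assume \eqref{eq:add}. By Remark \ref{rem:AD}, we may suppose that $r=|\bc_0|\ge1$. In this section, constants do not depend on the profile.

\subsection{Decomposition of a profile}

Let $g$ be a profile with source $\beta$. Along a further subsequence, the limits
\[
g_\bc(j)=\lim_n\frac{\P(\tau\in\T(\bc),\,X=n+j)}{N(n)}
\]
exist for all $\bc$ and $j$. By \eqref{eq:s} and \eqref{eq:add},
\begin{gather}
g_\bc\text{ is a $b|\bc|$-delay of }\pi(\bc)\,g(\cdot-s(\bc)),\label{eq:gc}\\
g_{\bc\bc_0\bc'}=\pi(\bc)\,g_{\bc_0\bc'}(\cdot-D(\bc)).\label{eq:gcadd}
\end{gather}
Set $\beta_\bc=g_\bc-\sum_\bl g_{\bc\bl}$, the sum being over all letters. This is non-negative, because any two of the sets $\T(\bc\bl)$ share at most one tree. Let $g^\infty_\bc$ be the non-increasing limit of $\sum_{|\bc'|=t}g_{\bc\bc'}$ as $t\to\infty$. We omit the index when it is the empty word. Then
\begin{equation}\label{eq:decomp}
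g_\bc=g_\bc^\infty+\sum_{\bc'}\beta_{\bc\bc'}\quad\text{and}\quad g^\infty_\bc=\sum_\bl g^\infty_{\bc\bl}.
\end{equation}

Write $\bc=\bc^+\bc^-$, where $\bc^+$ is the longest prefix of $\bc$ of the form $\bc'\bc_0$, and set $\theta(\bc^+)=D(\bc')+s(\bc_0)$. If there is no such prefix, $\bc^+$ is the empty word and $\theta(\bc^+)=0$.

\begin{lem}\label{lem:betac}
The sequence $\beta_\bc$ is a $b(r+|\bc^-|+1)$-delay of $\pi(\bc)\,\beta(\cdot-\theta(\bc^+)-s(\bc^-))$.
\end{lem}

\begin{proof}
For a finite set $\cl$ of letters, let $E_\cl=\{\tau\notin\bigcup_{\bl\in\cl}\T(\bl)\}$. We have
\begin{align*}
\lim_n\frac{\P(E_\cl,\,S=n+j)}{N(n)}&=\sigma(j)-\sum_{\bl\in\cl}\pi(\bl)g(j-s(\bl)),\\
\lim_n\frac{\pi(\bc)\P(E_\cl,\,A(\bc[\tau])=n+j)}{N(n)}&=g_\bc(j)-\sum_{\bl\in\cl}g_{\bc\bl}(j).
\end{align*}
As $\cl$ increases to the set of all letters, the right sides tend to $\beta(j)$ and $\beta_\bc(j)$. When $X$ is large enough, \eqref{eq:add} and \eqref{eq:s} give
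\[
0\le A(\bc[\tau])-S-\theta(\bc^+)-s(\bc^-)\le b(r+|\bc^-|+1).
\]
The result follows.
\end{proof}

Let $\cf_t$ be the set of words of length $t$ in which $\bc_0$ does not occur.

\begin{lem}\label{lem:avoid}
There is $\delta>0$ such that, for all $t\in\N$ and $j\in\Z$,
\[
\sum_{\bc\in\cf_t}\pi(\bc)\,\hat g(j-s(\bc))\le C\ee^{-\delta t}\,\hat g(j).
\]
\end{lem}

\begin{proof}
Let $Z_t(j)$ be the same sum taken over all words of length $t$. Since $\sum_{|\bc|=t}g_\bc\le g$, \eqref{eq:gc} gives $Z_t(j)\le\hat g([j,j+bt])$.

Set $q=\lfloor t/r\rfloor$ and $m=\lfloor q\pi(\bc_0)/2\rfloor$. Cut a word of $\cf_t$ into $q$ blocks of length $r$, followed by a remainder. We can insert $m$ blocks equal to $\bc_0$ among these $q$ blocks in $\binom{q+m}m$ ways. The resulting word determines the original word and the insertion. Hence, by \eqref{eq:prof}, for every $\eta>0$,
\[
\binom{q+m}m\pi(\bc_0)^m\sum_{\bc\in\cf_t}\pi(\bc)\,\hat g(j-s(\bc))\le Z_{t+mr}(j+ms(\bc_0))\le C_\eta\ee^{\eta t}\,\hat g(j).
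\]
The factor in front of the sum is at least $2^m$, so it suffices to take $\eta$ small.
\end{proof}

\begin{lem}\label{lem:periodic}
Every $g^\infty_\bc$ is $d$-periodic, and $g_\bc^\infty([0,d))=\pi(\bc)\,g^\infty([0,d))$.
\end{lem}

\begin{proof}
Let $\mathcal V$ be the set of words $\bc'$ such that $\bc_0$ occurs in $\bc'\bc_0$ only at the end. It contains the empty word. As $\bc_0$ a.s.\ occurs in a sequence of independent letters, $\sum_{\bc'\in\mathcal V}\pi(\bc')\pi(\bc_0)=1$.

By \eqref{eq:gc}, \eqref{eq:prof} and Lemma \ref{lem:avoid}, $\sum_{\bc'\in\cf_t}g_{\bc\bc'}$ tends to $0$ pointwise as $t\to\infty$. We iterate the second identity in \eqref{eq:decomp} until $\bc_0$ first occurs in the appended letters. With \eqref{eq:gcadd}, this gives
\begin{equation}\label{eq:renewal}
g^\infty_\bc=\sum_{\bc'\in\mathcal V}g^\infty_{\bc\bc'\bc_0}=\sum_{\bc'\in\mathcal V}\pi(\bc\bc')\,g^\infty_{\bc_0}(\cdot-D(\bc\bc')).
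\end{equation}
Replace $\bc$ by $\bc_0\bc$ and sum over $|\bc|=t$. We get $g^\infty_{\bc_0}=W_t*g^\infty_{\bc_0}$, where $W_t$ is a probability distribution on $\N$ which charges $D(\bc_0\bc)$ for every $\bc$ of length $t$. By Deny's theorem, $g_{\bc_0}^\infty$ is invariant under all the shifts $D(\bc_0\bc)$, so it is $d$-periodic. Both assertions now follow from \eqref{eq:renewal}.
\end{proof}

\subsection{The source vanishes}

\begin{prop}\label{prop:beta}
Under \eqref{eq:add}, the source of every profile is zero.
\end{prop}

\begin{proof}
Let $U_0$ be the measure on $\N$ which puts mass $\pi(\bc)$ at $\theta(\bc)$ for each word $\bc$ such that $\bc=\bc^+$. Its total mass is infinite, since for each $t\ge r$ the words of length $t$ ending with $\bc_0$ have total weight $\pi(\bc_0)$. By Lemma \ref{lem:betac} and \eqref{eq:decomp},
\begin{equation}\label{eq:U0}
U_0*\beta(j)\le g([j,j+b(r+1)])\le C\hat g(j).
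\end{equation}
If $|\bc^-|=t$, then $\bc^-\in\cf_t$. So Lemma \ref{lem:betac}, \eqref{eq:U0}, Lemma \ref{lem:avoid} and \eqref{eq:prof} give
\[
\sum_{|\bc^-|=t}\beta_\bc(j)\le C\sum_{\bc'\in\cf_t}\pi(\bc')\,\hat g\bigl(j-s(\bc')-[0,b(r+t+1)]\bigr)\le C\ee^{-\delta t/2}\,\hat g(j).
\]
We can thus choose $t_0$, independent of the profile, such that
\[
g=g^\infty+g'+g'',\quad\text{with}\quad g'=\sum_{|\bc^-|\le t_0}\beta_\bc\quad\text{and}\quad 0\le g''\le\frac{\hat g}{60}\cdot
\]
By Lemma \ref{lem:betac}, $g'$ is a $b'$-delay of $U*\beta$ for some measure $U$ on $\N$, where $b'=b(r+t_0+1)$. We now fix $\kappa\le1/2$ such that $\ee^{3\kappa b'}\le6/5$. As $e_\kappa*e_1\le3e_\kappa$, we have $\bar g''\le\bar g/20$.

For $\lambda\in(0,\kappa]$, let $\rho$ be the supremum of $\ee^{-\lambda L}\bar g(j+L)/\bar g(j)$ over all profiles, $j\in\Z$ and $L\in\N$. It is finite by \eqref{eq:prof}. We show that it is bounded uniformly in $\lambda$. By \eqref{eq:prof}, there are $K$ and $C$, independent of $\lambda$, such that every profile satisfies
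\[
(e_\kappa\ind_{(K,+\infty)})*g\le\bar g/2,\qquad e_\kappa*\bar g\le C\bar g,\qquad\bar g(\cdot+L)\le\rho\,\ee^{\lambda L}\bar g .
\]
By Lemma \ref{lem:transfer}, $\beta$ satisfies the same three inequalities. We apply that lemma once more, with $\zeta_0=e_\kappa$, $\zeta_1=e_\kappa(\cdot+L)/(\rho\,\ee^{\lambda L})$ and $J=[0,K]$. This gives
\[
\bar\beta(j+L)\le\Bigl(\frac34\rho+C\Bigr)\ee^{\lambda L}\,\bar\beta(j)\quad\text{for all }j\in\Z,\ L\in\N .
\]
Convolving with $U$ and using \eqref{eq:delay}, we get
\[
\bar g'(j+L)\le\ee^{\kappa b'}\,U*\bar\beta(j+L)\le\ee^{3\kappa b'}\Bigl(\frac34\rho+C\Bigr)\ee^{\lambda L}\,\bar g'(j).
\]
By periodicity, $\bar g^\infty(j+L)\le\ee^{\kappa d}\bar g^\infty(j)$. Adding these bounds and taking the supremum yields $\frac{19}{20}\rho\le\frac9{10}\rho+C$. Hence $\rho\le C$.

Letting $\lambda\to0$, we find that $\bar g(j)\le C\bar g(j-L)$ for all profiles, $j\in\Z$ and $L\in\N$. By Lemma \ref{lem:transfer}, the same holds for $\bar\beta$. Thus $U_0(\N)\,\bar\beta(j)\le C\,U_0*\bar\beta(j)$, which is finite by \eqref{eq:U0}. Since $U_0(\N)=+\infty$, we get $\beta=0$.
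\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} (ii)]
From any sequence of integers tending to infinity, extract a subsequence along which $g$, $\sigma$ and all the $g_\bc$ exist. By Proposition \ref{prop:beta}, Lemma \ref{lem:betac} and \eqref{eq:decomp}, we have $g_\bc=g_\bc^\infty$ for every $\bc$. By Lemma \ref{lem:periodic}, $g$ is $d$-periodic. It is not zero, so $g([1,d+1))=g([0,d))>0$. Moreover, along the subsequence,
\[
\lim_n\P\bigl(\tau\in\T(\bc)\bigm|X\in[n,n+d)\bigr)=\frac{g_\bc([0,d))}{g([0,d))}=\pi(\bc).
\]
As the initial sequence was arbitrary, this gives the positivity of the conditioning event, the ratio limit and \eqref{eq:cv}.
\end{proof}

\section{Examples}\label{sec:ex}

In the first three subsections, $p$ is any distribution satisfying \eqref{eq:p}. If $d=1$, or more generally if $A(\tau)$ lies a.s.\ in one class modulo $d$, then Theorem \ref{theo:main} (ii) concerns the exact value of $A(\tau)$.

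\subsection{Conditioning on the number of occurrences of a pattern}

Assume that $f(\bt)$ depends only on the vertices of $\bt$ of height at most $h$. Then \eqref{eq:add} holds for every $\bc_0$ of length $h$. This covers the number of vertices with out-degree in a given set \cite{ad14} and the number of protected nodes \cite{abd17}. It also covers the number of vertices above which any prescribed pattern of bounded height occurs, for instance the number of $k$-protected nodes.

\subsection{Conditioning on the independence number}

The independence number has toll $f(\bt)=\prod_{i\le k_\emptyset(\bt)}(1-f(\cs_i(\bt)))$, see \cite{rsw}. This toll does not have finite range. Let $\bc_0$ be a letter whose root has $k_0$ children, all of them leaves. Then $f(\bc_0[\bs])=0$ for every $\bs$, so \eqref{eq:add} holds. The same applies to the matching number, whose toll is $1-f$.

\subsection{Conditioning on the number of symmetric vertices}

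Let $f(\bt)=1$ if two children of the root carry identical subtrees, and $f(\bt)=0$ otherwise. When $\bs$ is larger than the context $\bc=(\bt,x)$, the tolls of the strict ancestors of $x$ in $\bc[\bs]$ do not depend on $\bs$. So \eqref{eq:add} holds with the empty word. The same is true for the number of vertices whose first child carries a largest subtree.

\subsection{The windows cannot be shortened}

Let $p$ be critical with support $\{0,1,2\}$, and let $\mathcal K\subset\N$. The functional
\[
A(\bt)=3\Card(\bt)+\ind_{\{k_\emptyset(\bt)=1,\ \Card(\bt)\in\mathcal K\}}
\]
has its toll in $\{1,2,3,4\}$.

For $\mathcal K=\N$, it is $\bc_0$-additive with $d=3$, where $\bc_0$ is the letter whose root has one child. Conditioning on $A(\tau)\in[3m+1,3m+1+\Delta)$ with $\Delta<3$ forces $k_\emptyset(\tau)=1$. So the period cannot be replaced by a smaller length in Theorem \ref{theo:main} (ii).

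Now let $\mathcal K$ be the set of powers of two. Fix $\Delta\in\N^*$ and put $q=\lfloor\Delta/3\rfloor$. For large $m\in\mathcal K$, the event $\{A(\tau)\in[3m+1,3m+1+\Delta)\}$ is the disjoint union of $\{\Card(\tau)=m,\,k_\emptyset(\tau)=1\}$ and $\{m<\Card(\tau)\le m+q\}$. By Theorem \ref{theo:main} (ii) for the size, the conditional probability of $\{k_\emptyset(\tau)=1\}$ tends to
\[
\frac{(1+q)\,p(1)}{p(1)+q}>p(1)=\P(k_\emptyset(\tau^*)=1).
\]
So, for this functional, Theorem \ref{theo:main} (i) fails for every constant window length.

\subsection{The toll must be bounded}

\begin{prop}
Let $\omega:\N\to\N^*$ tend to infinity. There are a distribution $p$ satisfying \eqref{eq:p} and an integer toll with $1\le f(\bt)\le\omega(k_\emptyset(\bt))$ such that the following holds. The functional $A$ has the additivity property of \cite{ad14}, with $d=1$. Yet, for some $n_i\to\infty$ and $q_i\to\infty$, the degree $k_\emptyset(\tau)$ tends to infinity in probability, conditionally on $\{A(\tau)=n_i\}$ and also conditionally on $\{n_i-q_i/2<A(\tau)\le n_i\}$.
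\end{prop}

\begin{proof}
We shall choose integers $1=N_1<N_2<\cdots$ with $N_{i+1}>N_i^2$. Set $p(N_i)=2^{-i}/N_i$, and put the remaining mass, which is at least $1/4$, at $0$. Then \eqref{eq:p} holds. Let $q_i=\min(\omega(N_i),N_i)$.

We define $f$ recursively. If $k_\emptyset(\bt)=N_i$ and $\Card(\bt)\le N_i^2$, then $f(\bt)$ is the element of $\{1,\ldots,q_i\}$ for which $A(\bt)\in q_i\Z$. In all other cases $f(\bt)=1$. Then \eqref{eq:add} holds with the empty word and $D(\bc)=s(\bc)+|\bc|$. Since $p(1)>0$, we have $d=1$.

Let $i\ge2$ and suppose that $N_1,\ldots,N_{i-1}$ are chosen. Write $N=N_i$, $q=q_i$ and $Q=\max_{j<i}q_j$. The estimates below hold as $N\to\infty$, uniformly in the later choices. Call a vertex \emph{big} if it has at least $N$ children. Let $\tau'$ be $\tau$ without the strict descendants of its big vertices, and let $T=\Card(\tau')$. This is a sub-critical GW tree with bounded degrees, whose law does not depend on $N$. Hence $T$ has an exponential tail. Given $\tau'$, each of its leaves is big in $\tau$ with probability at most $8p(N)\le8/N$.

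Let $E_1=\{k_\emptyset(\tau)=N,\ A(\tau)\le N^2\}$. On $E_1$, the value $A(\tau)$ is a multiple of $q$ in $[N,N^2]$. With probability bounded away from $0$, a family of $N$ independent copies of $\tau$ has no big vertex and has total size at most $4N\E[T]$. Therefore $\P(E_1)\ge C^{-1}p(N)$.

Let $E_2$ be the event that $k_\emptyset(\tau)\ne N$ and $n-q/2<A(\tau)\le n$ for some multiple $n$ of $q$ in $[N,N^2]$. On $E_2$ we have $\Card(\tau)\le N^2$. So the root is not big, and $A(\cs_u(\tau))\in q\Z$ for every big vertex $u$. Hence $A(\tau)$ is congruent modulo $q$ to the sum of the tolls of the non-big vertices of $\tau'$. This sum lies in $[1,QT]$, which forces $QT\ge q/2$. If there is no big vertex, we even have $QT\ge A(\tau)\ge N/2$. Thus
\[
\P(E_2)\le\P(QT\ge N/2)+8p(N)\,\E\bigl[T\ind_{\{QT\ge q/2\}}\bigr]=o(p(N)).
\]

Choose $N_i$ so large that $\P(E_2)<\P(E_1)/i$. Then some multiple $n_i$ of $q_i$ in $[N_i,N_i^2]$ satisfies
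\[
\P\bigl(k_\emptyset(\tau)\ne N_i,\ n_i-q_i/2<A(\tau)\le n_i\bigr)<\frac1i\,\P\bigl(k_\emptyset(\tau)=N_i,\ A(\tau)=n_i\bigr).
\]
Under both conditionings, the root therefore has $N_i$ children with probability at least $1-1/i$.
\end{proof}

\end{document}
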